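\documentclass[amsmath,amssymb,pra,aps,twocolumn]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Preparing Exact Ground States of the Fermi-Hubbard Model on Honeycomb Lattices\\ with Counterdiabaticity in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of preparing a ground state by adiabatic or counterdiabatic evolution is set by the energy gap. For the half-filled Fermi-Hubbard model on a general bipartite lattice, Lieb's theorem shows that this gap is nonzero without estimating it, and the recent Lee-Yang bounds vanish with the applied staggered field. We prove a lower bound at zero field. On every connected bipartite graph with $N$ sites and diameter $D$, at any fixed repulsion and with hopping strengths in a fixed range, the gap above the ground state of maximal spin projection is at least $N^{-O(D)}$. No lattice symmetry or weak coupling is assumed. As a result, an explicit digitized counterdiabatic circuit prepares the exact ground state of an open honeycomb flake of diameter $O(\sqrt N)$, to error $\zeta$, with $2^{O(\sqrt N\log N)}\,\mathrm{poly}(1/\zeta)$ gates and no variational optimization. A family of chains shows that the exponent of the general bound is optimal up to a constant factor.
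\end{abstract}

\maketitle

\section{INTRODUCTION}

Finding the ground state of interacting electrons is a basic task for quantum computers, and the Fermi-Hubbard (FH) model on the honeycomb lattice is a standard test case because it describes graphene and its molecular fragments. One approach follows the ground state along a path of Hamiltonians, with counterdiabatic (CD) terms added to cancel transitions~\cite{Rice,Berry,Claeys}. Tang \emph{et al.}~\cite{Tang} applied this approach to open honeycomb flakes. In simulations with up to 26 qubits, they found that a CD-inspired ansatz reaches lower energies than the Hamiltonian variational ansatz, and they noted that its convergence to the ground state is not guaranteed. CD protocols with rigorous error bounds are now available~\cite{Vreumingen,Finzgar,Orfi}, but they take the energy gap as an input.

Much has since been learned about the ground \emph{energy}. Following results for spins~\cite{RT,BGLW}, Rayudu, Misawa, Zhao and Takahashi~\cite{RMZT} proved a Lee-Yang theorem for fermions. It implies that a staggered field $h$ opens a gap of at least $h/8$ in the bipartite FH model, so a quantum computer can estimate the ground energy to inverse-polynomial accuracy in polynomial time. A classical algorithm with the same guarantee followed~\cite{RTPZ}. These results do not deliver the zero-field ground \emph{state}. Low-lying levels can be exponentially close, and the field must then be reduced below their splitting before the state is resolved. Lieb's theorem~\cite{Lieb} says only that the splitting is not zero. A zero-field gap is known in the singlet sector of the Heisenberg model on dense expanders~\cite{WJK}. We know of no published estimate for the FH model on general graphs, or on open flakes, where the general method for obtaining the exact state remains diagonalization at a cost exponential in the number of sites.

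In this article, we prove such an estimate for every connected bipartite graph and every repulsion. The gap is at worst exponentially small in the diameter of the graph, up to a logarithm in the exponent. For two-dimensional flakes this gives a CD circuit of subexponential size that provably prepares the exact ground state. After introducing the model, we derive the gap bound and show that its form cannot be improved in general. We then construct the circuit and analyze its cost. All results are analytical.

\section{Preliminaries on model and Hamiltonian}
\label{sec:model}

Consider a connected bipartite graph with $N\ge2$ sites and sublattices $\cA$ and $\cB$, where $|\cA|\ge|\cB|$. Put $\eta_i=1$ on $\cA$ and $\eta_i=-1$ on $\cB$. The diameter $D$ is the largest graph distance between two sites. The Hamiltonian is $H=H_{\rm h}+H_{\rm c}$, with
\begin{align}
H_{\rm h}&=-\sum_{\langle i,j\rangle,\sigma}\tau_{ij}\big(c_{i\sigma}^\dagger c_{j\sigma}+c_{j\sigma}^\dagger c_{i\sigma}\big),\\
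H_{\rm c}&=U\sum_i\big(n_{i\uparrow}-\tfrac12\big)\big(n_{i\downarrow}-\tfrac12\big).
\end{align}
Here $U>0$, and the hoppings are real with $0<\tau_0\le|\tau_{ij}|\le1$ on every bond. At fixed electron number, $H_{\rm c}$ differs from $U\sum_in_{i\uparrow}n_{i\downarrow}$ by a constant. Our bounds involve the parameters
\begin{equation}
Q=\frac{N(1+U)}{\tau_0},\qquad u=\min(U,1).
\end{equation}
We set $p=8$ if all $\tau_{ij}$ have the same sign, as in Ref.~\cite{Tang}, and $p=6D$ otherwise. Note that $2\le N\le Q$ and $D\le Q$. Since there are at most $N^2/4$ bonds, $\|H\|+N\le Q^2$.

The total spin operators are $S^+=\sum_ic^\dagger_{i\uparrow}c_{i\downarrow}$, $S^-=(S^+)^\dagger$ and $S^z=\frac12\sum_i(n_{i\uparrow}-n_{i\downarrow})$. Their staggered counterparts are
\begin{equation}
M^+=\sum_i\eta_ic^\dagger_{i\uparrow}c_{i\downarrow},\qquad
M^z=\sum_i\eta_i(n_{i\uparrow}-n_{i\downarrow}),
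\end{equation}
together with $M^-=(M^+)^\dagger$ and $M^x=M^++M^-$. Both $M^x$ and $M^z$ have norm at most $N$.

We use two published theorems on this model.

(i) \emph{Lieb's theorem}~\cite{Lieb}. At half filling, that is, with $N$ electrons, the ground states of $H$ form a single multiplet of spin $S_0=(|\cA|-|\cB|)/2$. We call its energy $E_0$.

(ii) \emph{The Lee-Yang gap}~\cite{RMZT}. For all real hoppings, $U>0$, real $B$ and $h>0$, the two lowest eigenvalues of
\begin{equation}
H-BS^z-hM^x
\label{eq:LY}
\end{equation}
on the whole Fock space differ by at least $h/8$.

Reference~\cite{RMZT} states (ii) for the attractive model with a spin-independent real one-body matrix in a uniform pairing field. The substitution
\begin{equation}
c_{i\uparrow}=a_{i\uparrow},\qquad c_{i\downarrow}=\eta_ia^\dagger_{i\downarrow}
\label{eq:ph}
\end{equation}
brings Eq.~\eqref{eq:LY} to that form, with chemical potential $B/2$. The ground state of Eq.~\eqref{eq:LY} is half filled. Indeed, it is unique, and the map $c_{i\uparrow}\to\eta_ic^\dagger_{i\downarrow}$, $c_{i\downarrow}\to-\eta_ic^\dagger_{i\uparrow}$ preserves Eq.~\eqref{eq:LY} while exchanging $N_{\rm e}$ and $2N-N_{\rm e}$ electrons. Hence (ii) also holds within the half-filled space.

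Our target is the ground state $W$ with $S^z=S_0$. It is the unique ground state in the sector $\cH_*$ of $|\cA|$ up-spin and $|\cB|$ down-spin electrons, and it satisfies $S^+W=0$. We denote by $\Delta$ the gap of $H$ in $\cH_*$. When $|\cA|-|\cB|\le1$, every half-filled multiplet has a member in $\cH_*$, so $\Delta$ is the full gap at half filling.

\section{Energy gap at zero field}
\label{sec:gap}

Our main result is that, \emph{for every graph and all couplings allowed in Sec.~\ref{sec:model},}
\begin{equation}
\Delta\ \ge\ u^{p}\,Q^{-CD},
\label{eq:main}
\end{equation}
\emph{where $C$ is an absolute constant.} The proof gives $C=513$, which we have not tried to optimize.

The derivation concerns the energy window of width
\begin{equation}
\epsilon=u^pQ^{-500D}
\label{eq:eps}
\end{equation}
above $E_0$. We first write states as matrices and show that the positive and negative parts of any Hermitian state in this window are almost decoupled. Spin symmetry then forces $M^+W$ to have little weight in the window. Finally, the Lee-Yang gap turns this statement about weight into a statement about all excited levels.

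\subsection{Matrix form of the states}

We follow Lieb's spin-reflection construction~\cite{Lieb}. After the substitution~\eqref{eq:ph}, both spin species have $|\cA|$ particles in $\cH_*$. A state is therefore a square matrix $X$ acting on the space of $|\cA|$ spinless fermions $d_i$, and the inner product is $\langle X,X'\rangle=\Tr X^\dagger X'$. Define the real matrices
\begin{align}
K&=-\sum_{\langle i,j\rangle}\tau_{ij}(d_i^\dagger d_j+d_j^\dagger d_i),& s_i&=2d_i^\dagger d_i-1,\nonumber\\
\mathsf m&=\sum_i\eta_id_i^\dagger d_i,& q_{ij}&=d_id_j^\dagger .
\end{align}
With $g=U/4$, the operators we need act as
\begin{align}
H(X)&=KX+XK-g\sum_is_iXs_i,\label{eq:Hmat}\\
S^-S^+(X)&=\sum_{i,j}\eta_i\eta_j\,q_{ij}Xq_{ij}^{T},\label{eq:Smat}\\
S^-M^+(X)&=\sum_{i,j}\eta_i\,q_{ij}Xq_{ij}^{T},\label{eq:SMmat}\\
M^z(X)&=\mathsf mX+X\mathsf m-2S_0X.\label{eq:Mmat}
\end{align}
All four maps send Hermitian matrices to Hermitian matrices. Expanding in $g$ gives the Dyson series
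\begin{equation}
e^{-\beta H}(X)=\sum_{m\ge0}g^m\sum_{i_1,\dots,i_m}\int R\,XR^T\,dt_1\cdots dt_m,
\label{eq:dyson}
\end{equation}
where the integral runs over $t_0,\dots,t_m\ge0$ with sum $\beta$, and
\begin{equation}
R=e^{-t_mK}s_{i_m}e^{-t_{m-1}K}\cdots s_{i_1}e^{-t_0K}.
\label{eq:R}
\end{equation}
Every term preserves positive semidefiniteness. This is the sign-free interaction expansion also used in quantum Monte Carlo~\cite{Rubtsov,RTPZ}.

\subsection{Decoupling of positive and negative parts}

Let $X$ be Hermitian and normalized, with $\langle X,(H-E_0)X\rangle\le\epsilon$. Write $X=X_+-X_-$ and $|X|=X_++X_-$, where $X_\pm\ge0$ and $X_+X_-=0$. For an operator $O$ on the spinless space, define the seminorm
\begin{equation}
\|O\|_X^2=\Tr\big(X_+OX_-O^\dagger\big)=\big\|X_+^{1/2}OX_-^{1/2}\big\|_2^2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. It measures how strongly $O$ connects the two parts of $X$. It obeys $\|1\|_X=0$, and it is at most the operator norm $\|O\|$.

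Put $T=e^{-\beta(H-E_0)}$. Since $|X|$ is normalized and $e^{-x}\ge1-x$,
\begin{equation}
0\le4\langle X_+,TX_-\rangle=\langle|X|,T|X|\rangle-\langle X,TX\rangle\le\beta\epsilon .
\label{eq:cheeger}
\end{equation}
The same computation for a Hermitian choice of $W$ shows that $|W|$ is a ground state. By uniqueness, we may take $W\ge0$. Comparing a vector with its absolute value in this way also underlies Cheeger bounds for stoquastic Hamiltonians~\cite{AlShimary,Crosson}. Here $X_\pm$ are matrices, and no sign condition in the occupation basis is needed.

Every term of Eq.~\eqref{eq:dyson} contributes a nonnegative amount $g^m\int\|R\|_X^2$ to $\langle X_+,e^{-\beta H}X_-\rangle$. Equation~\eqref{eq:cheeger} therefore makes each $R$ small on average. The Taylor coefficients of $R$ in the times $t_0,\dots,t_m$ are products of $K$ and the $s_i$, and nested commutators of these generate a hop between any two sites using at most $D$ factors of $K$. Appendices~\ref{app:nc} and~\ref{app:dyson} carry out these two steps and prove that, for all sites $i,j,k,l$,
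\begin{equation}
\|q_{ij}\|_X\le\mu,\quad\|q_{ij}q_{kl}\|_X\le\mu,\quad\mu=10^{-5}N^{-4}.
\label{eq:decouple}
\end{equation}
This is a quantitative form of the step in Ref.~\cite{Lieb} where connectivity of the graph is used. It is the source of the dependence on $D$.

\subsection{Spectral weight of the staggered magnetization}

Let $\Pi$ project onto the half-filled eigenstates of $H$ with energy at most $E_0+\epsilon$, and put $\phi=\Pi M^+W$. We show that
\begin{equation}
\|\phi\|\le\tfrac1{100}.
\label{eq:weight}
\end{equation}

Assume $\phi\ne0$. The vector $\phi$ has $S^z=S_0+1$. It also satisfies $S^+\phi=0$, because $S^+$ commutes with $\Pi$ and $M^+$ and annihilates $W$. Thus $S^+S^-\phi=\kappa\phi$, where $\kappa=2S_0+2\le N$. The state
\begin{equation}
X=\frac{S^-\phi}{\sqrt\kappa\,\|\phi\|}=\frac{\Pi S^-M^+W}{\sqrt\kappa\,\|\phi\|}
\end{equation}
is normalized, lies in $\cH_*$, and is orthogonal to $W$. It is Hermitian by Eqs.~\eqref{eq:Hmat} and~\eqref{eq:SMmat}, and its energy is at most $E_0+\epsilon$. Hence Eq.~\eqref{eq:decouple} applies to it.

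Consider $Y=S^-S^+-\kappa$, for which $YX=0$ and $YW=-\kappa W$. The first relation gives $Y|X|=2YX_+=2YX_-$. Using Eq.~\eqref{eq:Smat}, $\|1\|_X=0$ and Eq.~\eqref{eq:decouple}, we find
\begin{align}
\big\|Y|X|\big\|_2^2&=4\langle X_+,Y^2X_-\rangle\nonumber\\
&\le4(N^4+2\kappa N^2)\mu^2\le8N^4\mu^2 .
\end{align}
So $|X|$ has nearly the same total spin as $X$, and it must be nearly orthogonal to $W$:
\begin{equation}
\kappa\,\langle|X|,W\rangle=\big|\langle Y|X|,W\rangle\big|\le\sqrt8\,N^2\mu .
\label{eq:overlap}
\end{equation}

For positive matrices, a small overlap also bounds the matrix elements of $\mathsf m$. The Cauchy-Schwarz inequality gives
\begin{align}
|\Tr X_\pm\mathsf mW|&\le\big\|X_\pm^{1/2}\mathsf mW^{1/2}\big\|_2\,\big\|W^{1/2}X_\pm^{1/2}\big\|_2\nonumber\\
&\le N\langle X_\pm,W\rangle^{1/2},
\end{align}
and $\Tr X_\pm W\mathsf m$ is the complex conjugate of this trace. By Eq.~\eqref{eq:Mmat} and $\langle X,W\rangle=0$,
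\begin{equation}
|\langle X,M^zW\rangle|^2\le8N^2\langle|X|,W\rangle .
\label{eq:cs}
\end{equation}
On the other hand, $[S^+,M^z]=-2M^+$ and $S^+W=0$ imply
\begin{equation}
\langle X,M^zW\rangle=-\frac{2\langle\phi,M^+W\rangle}{\sqrt\kappa\,\|\phi\|}=-\frac{2\|\phi\|}{\sqrt\kappa}.
\end{equation}
Combining this with Eqs.~\eqref{eq:overlap} and~\eqref{eq:cs} yields $\|\phi\|^2\le2\sqrt8\,N^4\mu<10^{-4}$, which is Eq.~\eqref{eq:weight}.

\subsection{From spectral weight to the gap}

Equation~\eqref{eq:weight} does not by itself exclude low-lying states that are invisible to $M^+$. To exclude them, we apply a weak field and use (ii). On the half-filled space, define for $0<B\le\epsilon/2$
\begin{align}
G_0&=H-E_0-B(S^z-S_0),\nonumber\\
G&=G_0-hM^x,\qquad h=\frac{B}{100N^2}.
\end{align}
Let $e_0\le e_1$ be the two lowest eigenvalues of $G$. By (ii), $e_1-e_0\ge h/8$.

Write $M^xW=\phi+\chi$, with $\chi=(1-\Pi)M^+W+M^-W$ and $\|\chi\|\le N$. The first part of $\chi$ lies in the spectral subspace where $G_0\ge\epsilon-B\ge B$. The second part has $S^z=S_0-1$, so $G_0\ge B$ there too. We can therefore form $W'=W+hG_0^{-1}\chi$, which has norm at least one. Since $G_0W=0$,
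\begin{equation}
GW'=-h\phi-h^2M^xG_0^{-1}\chi ,
\end{equation}
and Eq.~\eqref{eq:weight} gives
\begin{equation}
\|GW'\|\le\frac h{100}+\frac{h^2N^2}{B}=\frac h{50}.
\end{equation}
Thus $G$ has an eigenvalue in $[-h/50,h/50]$. Either this eigenvalue is $e_0$, or $e_0$ lies at least $h/8$ below it. For every $B$ we then have
\begin{equation}
|e_0|/h\le\tfrac1{50}\qquad\text{or}\qquad e_0/h<-\tfrac1{10}.
\label{eq:dichotomy}
\end{equation}

When $B$ is sufficiently small, (i) shows that every eigenvalue of $G_0$ other than that of $W$ is at least $B$. Then $e_1\ge B-hN>h/50$, so the first alternative holds. The ratio $e_0/h$ is continuous in $B$ and cannot jump between the two ranges in Eq.~\eqref{eq:dichotomy}. The first alternative therefore persists up to $B=\epsilon/2$, where
\begin{equation}
e_1\ge\frac h8-\frac h{50}>\frac h{10}=\frac{\epsilon}{2000N^2}.
\end{equation}
Finally, $M^x$ changes $S^z$, so the compression of $G$ to $\cH_*$ is $H-E_0$. The min-max principle gives $\Delta\ge e_1$. Since $2000N^2\le Q^{13}$, Eq.~\eqref{eq:main} follows with $C=513$.

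\subsection{Sharpness of the bound}
\label{sec:sharp}

The exponential dependence on $D$ is unavoidable. Take a zigzag path of even length $N$, so that $D=N-1$. Give the bonds $(2j,2j+1)$ unit hopping, and the bonds $(2j-1,2j)$ hopping $\theta_j$, for $j=1,\dots,N/2$. At $\bm\theta=0$ the path consists of dimers and two free end sites. Its ground space is a singlet and a triplet, separated from the rest of the Fock space by a gap $\gamma_U>0$ that depends only on $U$.

For complex $|\theta_j|\le\rho=\gamma_U/4N$, the weak bonds have total norm at most $\gamma_U/4$. The singlet and triplet energies are each simple in their own symmetry sector. They are therefore analytic in $\bm\theta$, and they differ by at most $\gamma_U/2$. If the $\theta_j$ are real and one of them vanishes, the path splits into two odd pieces, each with a lowest doublet, and the two energies coincide. Their difference is thus divisible by $\prod_j\theta_j$. The maximum principle gives, for $\theta_j=\theta\in(0,\rho]$,
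\begin{equation}
\Delta\le\frac{\gamma_U}2\left(\frac{4N\theta}{\gamma_U}\right)^{N/2}.
\end{equation}
At fixed $U$ and $\theta=N^{-2}$, this is $Q^{-\Omega(D)}$. The exponent in Eq.~\eqref{eq:main} is therefore optimal up to the value of $C$. The example also shows that inverse-polynomial accuracy in the energy need not identify the ground state.

\section{Counterdiabatic algorithm}
\label{sec:cd}

We now turn the gap bound into a circuit. The construction follows known forms of regularized and digitized CD driving~\cite{Claeys,Vreumingen,Hatomura}. What Eq.~\eqref{eq:main} adds is a choice of parameters that is guaranteed to work.

\subsection{Initial state and gap along the path}

We use the interpolation
\begin{equation}
H(\lambda)=-(1-\lambda)M^z+\lambda H,\qquad0\le\lambda\le1 .
\label{eq:path}
\end{equation}
The initial ground state has an up spin on each site of $\cA$ and a down spin on each site of $\cB$. It lies in $\cH_*$ and is prepared by one layer of $X$ gates.

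For $\lambda<1$, statement (ii) with $B=0$, followed by a spin rotation, gives a gap of at least $(1-\lambda)/8$. The unique ground state varies continuously with $\lambda$, so it stays in $\cH_*$. Weyl's inequality shows that the gap in $\cH_*$ is also at least $\Delta-2(1-\lambda)Q^2$. Taking the larger bound at each $\lambda$, the gap on the whole path is at least $\Delta/17Q^2$, and hence at least
\begin{equation}
\gamma=\frac{u^pQ^{-CD}}{17Q^2}.
\label{eq:gamma}
\end{equation}

The path $H_{\rm h}+\lambda H_{\rm c}$ of Ref.~\cite{Tang} is also covered, provided that the hoppings have one sign and the free Hamiltonian has a gap $\Delta_0>0$ in $\cH_*$. For $\lambda U\le\Delta_0/N$, Weyl's inequality gives a gap of at least $\Delta_0/2$. For larger $\lambda$, Eq.~\eqref{eq:main} applies with $p=8$. On this path we may therefore take
\begin{equation}
\gamma=\min(\Delta_0/N,1)^8\,Q^{-CD}.
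\end{equation}
Unlike this path, Eq.~\eqref{eq:path} needs no assumption on the free spectrum.

\subsection{Digitized counterdiabatic evolution}

Write $H'=\partial_\lambda H(\lambda)$. On either path, $H(\lambda)$ and $H'$ have norm at most $\Lambda=Q^2$. We evolve with the CD term alone, using the regularized gauge potential~\cite{Claeys}
\begin{equation}
A_\lambda=-\frac12\int_{-\infty}^\infty\mathrm{sgn}(t)\,e^{-\nu|t|}\,e^{iH(\lambda)t}H'e^{-iH(\lambda)t}\,dt .
\label{eq:agp}
\end{equation}
This is a resummation of the odd nested commutators of $H(\lambda)$ with $H'$, the first of which generates the operator pool of Ref.~\cite{Tang}.

Let $\psi(\lambda)$ be the ground state, with its phase fixed by $\langle\psi,\partial_\lambda\psi\rangle=0$. For an excited state $|n\rangle$ with excitation energy $\omega_n\ge\gamma$,
\begin{align}
\langle n|\partial_\lambda\psi\rangle&=-\frac{1}{\omega_n}\langle n|H'|\psi\rangle,\nonumber\\
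-i\langle n|A_\lambda|\psi\rangle&=-\frac{\omega_n}{\omega_n^2+\nu^2}\langle n|H'|\psi\rangle ,
\end{align}
while $\langle\psi|A_\lambda|\psi\rangle=0$. Consequently,
\begin{equation}
\|\partial_\lambda\psi+iA_\lambda\psi\|\le\Lambda\nu^2/\gamma^3 .
\end{equation}
For a target error $\zeta$, we choose $\nu^2=\zeta\gamma^3/4\Lambda$. The unitary generated by $A_\lambda$ then takes $\psi(0)$ to within $\zeta/4$ of $W$, up to a phase.

To digitize this evolution, we sample the integral at $t_j=j\,\delta t$, for $1\le|j|\le J$, with weights $w_j=-\frac12\delta t\,\mathrm{sgn}(j)e^{-\nu|t_j|}$. We also divide the path into $n_T$ steps. The circuit is
\begin{equation}
V=\prod_{a=1}^{n_T}\prod_{j}e^{iH(a/n_T)t_j}\,e^{-iw_jH'/n_T}\,e^{-iH(a/n_T)t_j},
\label{eq:circuit}
\end{equation}
with later steps to the left. Each exponential is further split into hopping, Coulomb and single-site gates. Appendix~\ref{app:digital} shows that $\mathrm{poly}(Q,1/\gamma,1/\zeta)$ gates give a total error of at most $\zeta$. All angles are explicit, so no classical optimizer is involved.

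\subsection{Complexity analysis}

Inserting Eq.~\eqref{eq:gamma}, we obtain the following guarantee. \emph{At fixed $U$ and $\tau_0$, on every connected bipartite graph, the circuit~\eqref{eq:circuit} prepares the zero-field ground state $W$ to error $\zeta$ in norm, using $2N$ qubits and}
\begin{equation}
N^{O(D)}\,\mathrm{poly}(1/\zeta)
\label{eq:cost}
\end{equation}
\emph{one- and two-qubit gates.}

An open $L\times L$ array of hexagons has $N=\Theta(L^2)$ and $D=O(L)$. For this array, and for any other flake with $D=O(\sqrt N)$, the gate count is
\begin{equation}
2^{O(\sqrt N\log N)}\,\mathrm{poly}(1/\zeta).
\end{equation}
The bound allows irregular edges, vacancies, bond disorder and sublattice imbalance, as long as the graph is connected with this diameter. It holds at every $U>0$, including $U=1.5$ as simulated in Ref.~\cite{Tang}. On graphs of logarithmic diameter the cost~\eqref{eq:cost} is quasipolynomial, and on graphs of bounded diameter it is polynomial.

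For comparison, exact diagonalization works in a space of dimension $2^{\Theta(N)}$. The algorithm of Ref.~\cite{RMZT} is polynomial, but it ends at a nonzero field and guarantees only the zero-field energy. Running it down to a field of order $\zeta\Delta/N$ would also give the state. The cost of doing so is controlled by $\Delta$, which is the quantity bounded in Eq.~\eqref{eq:main}.

\section*{CONCLUSION and Outlook}

In summary, we have turned Lieb's uniqueness theorem into a quantitative bound. The zero-field gap of the half-filled FH model in the sector $S^z=S_0$ is at least $N^{-O(D)}$ on every connected bipartite graph, at every fixed repulsion. The proof combines spin-reflection positivity, spin symmetry and the Lee-Yang gap. For two-dimensional honeycomb flakes, it gives a CD circuit that reaches the exact ground state with a subexponential number of gates.

The result has several limits. The cost on flakes is not polynomial, and with our constants the improvement over diagonalization is asymptotic only. The chains of Sec.~\ref{sec:sharp} have hoppings that decrease with $N$, so the factor $\log N$ in the exponent may be removable when $\tau_0$ is fixed. For $S_0\ge1$ we have not bounded the energies of multiplets with spin below $S_0$, which the preparation does not need. We also make no claim about the accuracy of a single-layer variational ansatz. Regular flakes with uniform hopping may well have an inverse-polynomial gap. A proof of that would immediately make the circuit~\eqref{eq:circuit} polynomial in size.

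\appendix

\section{Calculation of nested commutators}
\label{app:nc}

A \emph{word} is a product of the letters $K$ and $s_i$. The \emph{weight} of a linear combination of words is the sum of the absolute values of its coefficients. We show that each $q_{ij}$ is a combination of weight at most $Q^D$, in which every word has at most $D$ letters $K$ and at most $p/2$ letters $s$.

For $i=j$ this is clear from $q_{ii}=(1-s_i)/2$. For $i\ne j$ we have $q_{ij}=-d_j^\dagger d_i$, so it suffices to treat hops $d_i^\dagger d_j$. Write $\ad_O=[O,\cdot\,]$ and $n_i=d_i^\dagger d_i$. Since
\begin{equation}
\ad_{n_i}(d_k^\dagger d_l)=(\delta_{ik}-\delta_{il})\,d_k^\dagger d_l ,
\end{equation}
the map
\begin{equation}
\mathcal D_{ij}=-\tfrac12(1+\ad_{n_i})\,\ad_{n_i}\,\ad_{n_j}
\end{equation}
fixes $d_i^\dagger d_j$ and annihilates every other $d_k^\dagger d_l$. Because $\ad_{n_i}=\frac12\ad_{s_i}$, it does not increase the weight, and it adds at most three letters $s$ to each word. Let $\ell\le D$ be the distance from $i$ to $j$.

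For arbitrary signs of the hoppings, each bond $\langle k,l\rangle$ satisfies $d_k^\dagger d_l=-\mathcal D_{kl}(K)/\tau_{kl}$. We apply $[d_i^\dagger d_k,d_k^\dagger d_l]=d_i^\dagger d_l$ repeatedly along a shortest path. This expresses $d_i^\dagger d_j$ with weight at most $2^{\ell-1}\tau_0^{-\ell}$, using $\ell$ letters $K$ and at most $3\ell$ letters $s$ in each word.

If all hoppings have one sign, write $K=\sum_{k,l}\mathsf t_{kl}d_k^\dagger d_l$. The coefficient of $d_i^\dagger d_j$ in $\ad_K^\ell(n_j)$ is
\begin{equation}
\sum_{r=0}^\ell(-1)^r\binom\ell r(\mathsf t^{\ell-r})_{ij}(\mathsf t^r)_{jj}=(\mathsf t^\ell)_{ij},
\end{equation}
because no walk shorter than $\ell$ joins $i$ to $j$. All shortest paths contribute with the same sign, so $|(\mathsf t^\ell)_{ij}|\ge\tau_0^\ell$. Hence
\begin{equation}
d_i^\dagger d_j=\frac{\mathcal D_{ij}\big(\ad_K^\ell(s_j)\big)}{2\,(\mathsf t^\ell)_{ij}} .
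\end{equation}
The weight is again at most $2^{\ell-1}\tau_0^{-\ell}$, and each word now has at most four letters $s$.

Since $2/\tau_0\le Q$, the claim follows in both cases. In particular, $q_{ij}$ and $q_{ij}q_{kl}$ are combinations of weight at most $Q^{2D}$ of words with at most $2D$ letters $K$ and at most $p\le8D$ letters $s$.

\section{Bounds from the Dyson series}
\label{app:dyson}

Here we prove Eq.~\eqref{eq:decouple}. Fix a word
\begin{equation}
w=K^{\alpha_m}s_{i_m}K^{\alpha_{m-1}}\cdots s_{i_1}K^{\alpha_0},
\end{equation}
with $m\le p$ and $\ell=\sum_a\alpha_a\le2D$. Put $r=m+1\le9D$ and $\delta=1/(rQ^2)$, so that $1/\delta\le Q^7$. For $v\in[0,1]^r$, let $f(v)$ be the operator $R$ of Eq.~\eqref{eq:R} at the times $t_a=\delta v_a$. We write $\|f\|_{L^2}^2=\int\|f(v)\|_X^2\,dv$.

We first bound this integral. For $\beta\le Q^{-2}$ we have $e^{-\beta E_0}\le e$. Equation~\eqref{eq:cheeger} then gives $\langle X_+,e^{-\beta H}X_-\rangle\le e\beta\epsilon/4$. We keep the single sequence $i_1,\dots,i_m$ in Eq.~\eqref{eq:dyson} and integrate over $0\le\beta\le Q^{-2}$. The resulting region of times contains the cube $[0,\delta]^r$, so
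\begin{equation}
g^m\delta^r\|f\|_{L^2}^2\le\epsilon .
\end{equation}
Now $g^{-m}\le(4/u)^p\le u^{-p}Q^{16D}$ and $\delta^{-r}\le Q^{63D}$. With Eq.~\eqref{eq:eps}, this yields
\begin{equation}
\|f\|_{L^2}\le Q^{-210D}.
\label{eq:fsmall}
\end{equation}

Next we replace $f$ by its Taylor polynomial $f_k$ of total degree $k=\lceil Q^{12}\rceil$. Since $r\delta\|K\|\le1$, on the cube we have
\begin{equation}
\|f(v)-f_k(v)\|\le\sum_{j>k}\frac1{j!}\le2^{-k}\le Q^{-210D}.
\end{equation}
The last step uses $210D\log_2Q\le210Q^2\le Q^{12}$. Together with Eq.~\eqref{eq:fsmall}, this gives $\|f_k\|_{L^2}\le2Q^{-210D}$.

Finally we extract one coefficient of $f_k$. Let $P_n$ be the Legendre polynomials, normalized to be orthonormal on $[0,1]$. For $j\le n\le k$, the coefficient of $v^j$ in $P_n$ has modulus
\begin{equation}
\sqrt{2n+1}\binom nj\binom{n+j}j\le\sqrt{2n+1}\,\frac{(2k^2)^j}{(j!)^2},
\end{equation}
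and $\sum_{n\le k}(2n+1)=(k+1)^2$. Expand $f_k$ in products of these polynomials. The seminorm $\|\cdot\|_X$ comes from an inner product, so Parseval's identity applies. By the Cauchy-Schwarz inequality, the coefficient of $\prod_av_a^{\alpha_a}$ in $f_k$ has seminorm at most
\begin{equation}
\frac{(k+1)^r(2k^2)^\ell}{\prod_a(\alpha_a!)^2}\,\|f_k\|_{L^2}.
\end{equation}
Because $\ell\le k$, this coefficient equals $(-\delta)^\ell w/\prod_a\alpha_a!$. Using $k+1\le Q^{13}$ and $2k^2/\delta\le Q^{34}$, we obtain
\begin{equation}
\|w\|_X\le(k+1)^r\Big(\frac{2k^2}\delta\Big)^{\ell}\|f_k\|_{L^2}\le2Q^{-25D}.
\end{equation}
Multiplying by the weight $Q^{2D}$ from Appendix~\ref{app:nc}, both seminorms in Eq.~\eqref{eq:decouple} are at most $2Q^{-23D}$. This is at most $2^{-18}N^{-4}<\mu$, as required.

\section{Digitized quantum circuits}
\label{app:digital}

Three approximations separate the evolution generated by Eq.~\eqref{eq:agp} from a sequence of gates. Each is allowed an error $\zeta/4$.

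The first replaces $A_\lambda$ by
\begin{equation}
\tilde A_\lambda=\sum_jw_je^{iH(\lambda)t_j}H'e^{-iH(\lambda)t_j}.
\end{equation}
On each half-line, the integrand of Eq.~\eqref{eq:agp} has a derivative of norm at most $\Lambda(2\Lambda+\nu)e^{-\nu|t|}$. Adding the truncated tail, we find
\begin{equation}
\|A_\lambda-\tilde A_\lambda\|\le\frac\Lambda\nu\Big[(2\Lambda+\nu)\,\delta t+e^{-\nu J\delta t}\Big].
\end{equation}
This is at most $\zeta/4$ for $1/\delta t$ and $J$ polynomial in $\Lambda$, $1/\nu$ and $1/\zeta$.

The second freezes $\lambda$ within each step and splits the sum over $j$. We have $\sum_j|w_j|\le1/\nu$ and $\sum_j|w_jt_j|\le1/\nu^2$, and the latter gives $\|\partial_\lambda\tilde A_\lambda\|\le2\Lambda^2/\nu^2$. Freezing therefore costs at most $\Lambda^2/(\nu^2n_T)$ in total. The first-order splitting costs at most half as much. It suffices to take $n_T=\lceil6\Lambda^2/(\nu^2\zeta)\rceil$.

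The third implements the $6Jn_T$ exponentials of Eq.~\eqref{eq:circuit}. Each is an evolution for polynomial time under a sum of $O(N^2)$ bounded terms. The Trotter formula~\cite{Lloyd} approximates it to error $\zeta/(24Jn_T)$ with polynomially many elementary exponentials. After the Jordan-Wigner transformation, each of these is a one- or two-qubit gate, conjugated by at most $O(N)$ fermionic swaps~\cite{Kivlichan}.

Together with the regularization error $\zeta/4$, the total error is at most $\zeta$. Since $\nu^2=\zeta\gamma^3/4\Lambda$, the number of gates is polynomial in $Q$, $1/\gamma$ and $1/\zeta$.

\end{document}
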